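\documentclass[12pt]{amsart}
\usepackage[mathcal]{eucal}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\SL}{\mathrm{SL}_2}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\SSS}{\mathcal S^A}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\FF}{\mathcal F}
\newcommand{\RR}{\mathcal R_{\SL(\C)}}
\newcommand{\bb}{\mathbf b}
\newcommand{\kk}{\mathbf k}
\newcommand{\mm}{\mathbf m}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[A short proof of the Realization Theorem]
{Representations of the Kauffman bracket skein algebra:\\ a short proof of the Realization Theorem}
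\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $S$ be a closed oriented surface and let $A$ be a primitive $N$--root of $-1$ with $N$ odd. Bonahon and Wong proved that each $\SL(\C)$--character of $\pi_1(S)$ is the classical shadow of an irreducible representation of the skein algebra $\SSS(S)$. We give a short proof, starting from the basis of multicurves. It assumes neither the Chebyshev homomorphism nor the finiteness of $\SSS(S)$ over its center: both are obtained from a single leading term formula. The main observation is that, in the once-punctured torus, centrality leaves no room for the terms whose ``miraculous cancellation'' one has to prove.
\end{abstract}

\maketitle

This article is about the finite-dimensional representations of the Kauffman bracket skein algebra $\SSS(S)$ of a closed connected oriented surface $S$. We fix an odd integer $N\geq1$ and a primitive $N$--root $A$ of $-1$. Thus $A^N=-1$, and $A^2$ has order exactly $N$. Let $T_N$ be the Chebyshev polynomial defined by $T_N(s+s^{-1})=s^N+s^{-N}$. It is monic of degree $N$, and all of its monomials have odd degree.

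In \cite{BW1}, Bonahon and Wong attach to an irreducible representation of $\SSS(S)$ its \emph{classical shadow}. This is a point of the variety $\RR(S)$ of characters of homomorphisms $\pi_1(S)\to\SL(\C)$, and it is determined by the displayed equation below. The main theorem of \cite{BW3} says that no character is missed.

\begin{thm}[Realization Theorem]
\label{thm:Realization}
For every $r\in\RR(S)$, there is an irreducible representation $\rho\colon\SSS(S)\to\End(E)$, with $0<\dim E<\infty$, such that
$$
T_N\bigl(\rho([K])\bigr)=-\bigl(\Tr\,r(K)\bigr)\,\Id_E
$$
for every simple closed curve $K\subset S$, endowed with the vertical framing.
\end{thm}

We prove it in the following form. Let $\SSS_r(S)$ be the quotient of $\SSS(S)$ by the two-sided ideal generated by the elements $T_N([K])+\Tr\,r(K)$, for all simple closed curves $K\subset S$.

\begin{thm}
\label{thm:Quotient}
For every $r\in\RR(S)$, the algebra $\SSS_r(S)$ is non-zero and finite-dimensional. Its dimension is bounded in terms of $S$ and $N$ only.
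\end{thm}

A minimal non-zero left ideal of $\SSS_r(S)$ is then a representation as in Theorem~\ref{thm:Realization}. The definition of $\SSS_r(S)$ involves no choice, so it depends only on the character $r$ and is natural under the mapping class group.

The original proof \cite{BW3} punctures the surface, applies the quantum trace of \cite{BW0}, and shows that a certain subspace of the resulting representation is invariant and non-zero. The simplest proof that we know of in the literature is that of Frohman, Kania-Bartoszynska and L\^e \cite{FKL}. It is a lying-over argument, whose substance is in two earlier theorems:
\begin{enumerate}
\item[(a)] threading $T_N$ along links gives an embedding of $\mathcal S^{-1}(S)$ in the center of $\SSS(S)$, called the Chebyshev homomorphism \cite{BW1};
\item[(b)] $\SSS(S)$ is a finitely generated module over its image \cite{AF}.
\end{enumerate}
The hard one is (a). It was proved with the quantum trace in \cite{BW1}, through a study of several operators on the skein module of the twice-punctured disk in \cite{Le}, with quantum tori in \cite{LP}, with stated skein algebras in \cite{KQ}, and, most briefly, with Steinberg identities for Jones-Wenzl projectors at roots of unity in \cite{HT}.

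We keep the outline of \cite{FKL}, and the simplification is that (a) no longer requires a theory or a calculation of its own. It follows from the leading term formula that is needed for (b) in any case. Indeed, (a) reduces to the identity
$$
T_N(x)T_N(y)+T_N(z)+T_N(w)=0
$$
in the once-punctured torus, where the curves $x$ and $y$ meet once and where $z$ and $w$ are the two smoothings of their union. Each of the three terms is central, for an easy reason. Leading terms show that the central elements of the relevant size and parity form a space of dimension two. The three terms are therefore linearly dependent, and it only remains to read off one coefficient. The product $T_N(x)T_N(y)$ is never expanded.

To our knowledge this derivation of (a) is new, but several ingredients are not. Lemma~\ref{lem:Central} is from \cite{BW1}, with the proof of \cite{Le}. Lemma~\ref{lem:LeadingTerm} and Proposition~\ref{prop:Finite} are due to Abdiel and Frohman \cite{AF}; we shorten their proof by widening edges into strips, a device taken from \cite{BW0}. The use of an embedded punctured torus to localize the skein relation comes from \cite{BW1}, and the idea of combining centrality with filtrations in a genus 2 handlebody comes from \cite{Le}. Constraints on the leading terms of central elements, as in Lemma~\ref{lem:CentralLeading}, are used in \cite{FKL} to compute the center once (a) is known; see also \cite{Huang} for a closely related algebra. Here they serve to prove (a).

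Apart from Dickson's lemma, we quote only two classical facts: multicurves form a basis of the skein algebra, and they are classified by their normal coordinates. We do not recover the explicit model of \cite{BW3} or its dimension, which are not part of Theorem~\ref{thm:Realization}.

\section{The Kauffman bracket skein algebra}

\subsection{Skeins and multicurves}
\label{subsect:Skeins}

Let $\Sigma$ be an oriented surface. The vector space $\SSS(\Sigma)$ is spanned by the isotopy classes $[K]$ of framed links $K\subset\Sigma\times[0,1]$, subject to the relations
$$
[K_1]=A^{-1}[K_0]+A[K_\infty],\qquad [K\cup O]=-(A^2+A^{-2})[K].
$$
Here $(K_1,K_0,K_\infty)$ is a \emph{Kauffman triple}: the three links agree outside of a ball, in which $K_1$ shows a crossing and $K_0$, $K_\infty$ show its two smoothings. The knot $O$ is a trivially framed unknot in a ball disjoint from $K$. Links are multiplied by stacking, and the empty link is the unit. The relations are local, so they are preserved by orientation-preserving embeddings of one thickened surface in another.

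Link diagrams carry the vertical framing. Removing a curl from a diagram produces a factor $-A^{\pm3}$. A \emph{state} of a diagram is the result of smoothing all of its crossings. A \emph{multicurve} is a possibly empty union of disjoint simple closed curves in $\Sigma$, none of which bounds a disk. The isotopy classes of multicurves form a basis of $\SSS(\Sigma)$ \cite{Prz, SW}, and we write $C$ for the basis element $[C]$.

\subsection{Threading}

For a framed link $K$, define $[K^{T_N}]\in\SSS(\Sigma)$ by inserting $T_N(c)$ along each component of $K$ and expanding multilinearly, where $c^j$ stands for $j$ copies of the component that are parallel for its framing. If $K$ is a union of disjoint simple closed curves $c_i\subset\Sigma$, then $[K^{T_N}]=\prod_iT_N([c_i])$. The elements $[K^{T_N}]$ span a subalgebra $\ZZ(\Sigma)\subset\SSS(\Sigma)$, because the product of two of them is obtained by threading the stacked link.

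\begin{lem}
\label{lem:Central}
The subalgebra $\ZZ(\Sigma)$ is central in $\SSS(\Sigma)$.
\end{lem}

\begin{proof}
Consider an annulus with core $c$ and an arc $u$ running straight across it, and work with skeins that have the same endpoints as $u$. Let $\tau$ be a Dehn twist along $c$. The two smoothings of $c\cup\tau^ju$ are $\tau^{j+1}u$ and $\tau^{j-1}u$. Therefore, on the span of the arcs $\tau^ju$, stacking $c$ on one side acts as $A\tau+A^{-1}\tau^{-1}$, and stacking it on the other side acts as $A^{-1}\tau+A\tau^{-1}$. Since $A^N=A^{-N}=-1$,
$$
T_N(c)\,u=-\tau^Nu-\tau^{-N}u=u\,T_N(c).
$$
Identify the thickened annulus with a neighborhood of a component of $K$. This equality says that a strand of another link $L$ can be pushed through that component, once threaded, without changing the skein. Finitely many such moves take $L$ from below $K$ to above $K$.
\end{proof}

\section{Leading terms for punctured surfaces}

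\subsection{Normal coordinates}

Let $\lambda$ be a triangulation of $S$, with edges $e_1$, \dots, $e_n$. Edges may be loops or share their endpoints, but each face has three distinct edges. Let $S_\lambda$ be the complement of the vertices.

A vector $\kk=(k_1,\dots,k_n)\in\Q^n$ assigns the \emph{corner number} $\frac12(k_i+k_j-k_l)$ to the corner between $e_i$ and $e_j$ of a face with sides $e_i$, $e_j$, $e_l$. Let $\Lambda$ consist of those $\kk$ whose corner numbers are all non-negative integers. For $\kk\in\Lambda$, draw around each corner as many disjoint arcs as its corner number prescribes. These arcs fit together into a multicurve $C_\kk$ crossing each $e_i$ in $k_i$ points. It is classical that each multicurve of $S_\lambda$ is isotopic to $C_\kk$ for a unique $\kk\in\Lambda$, and that $k_i$ is then its minimal intersection number with $e_i$; see for instance \cite[\S3.1]{AF}.

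Expanding a diagram into states, erasing the trivial components and putting the others in normal position therefore gives the following property.
\begin{itemize}
\item[$(*)$] A diagram that crosses each $e_i$ in $k_i$ points is a linear combination of multicurves $C_\mm$ with $m_i\leq k_i$ and $m_i\equiv k_i \pmod 2$ for every $i$.
\end{itemize}

The \emph{degree} of $C_\kk$ is $|\kk|=\sum_ik_i$. Let $\FF_d$ be the span of the multicurves of degree at most $d$. By $(*)$, we have $\FF_d\FF_{d'}\subset\FF_{d+d'}$, so that there is an associated graded algebra $\Gr=\bigoplus_d\FF_d/\FF_{d-1}$. It has the classes of the $C_\kk$ as a basis.

\begin{lem}
\label{lem:LeadingTerm}
For $\kk$, $\mm\in\Lambda$, there is an integer $p$ such that $C_\kk C_\mm=A^pC_{\kk+\mm}$ in $\Gr$.
\end{lem}

\begin{proof}
Widen each edge into a strip. At each corner of each face, draw the arcs of $C_\kk$ closest to the vertex and the arcs of $C_\mm$ next, so that all of these arcs are disjoint. Then join the arcs of each multicurve by straight segments across the strips. In the resulting diagram of $C_\kk C_\mm$ all crossings lie in the strips, and each strip contains a braid.

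Smoothing every crossing in the direction of its braid gives $C_{\kk+\mm}$, with a power of $A$ as coefficient. In any other state, some crossing in the strip of some $e_i$ is smoothed the other way. A copy of $e_i$ passing through that crossing, and through no other, meets the state in only $k_i+m_i-2$ points. By $(*)$, such a state belongs to $\FF_{|\kk|+|\mm|-2}$.
\end{proof}

\subsection{Finiteness}

\begin{prop}
\label{prop:Finite}
The skein algebra $\SSS(S)$ is finitely generated as a module over $\ZZ(S)$, by a set whose size depends only on $S$ and $N$.
\end{prop}

\begin{proof}
Choose a triangulation $\lambda$. For $\bb$, $\mm\in\Lambda$, the difference $\mm-\bb$ belongs to $N\Lambda$ exactly when each corner number of $\bb$ is at most the corresponding one of $\mm$, and is congruent to it modulo $N$. Dickson's lemma states that any subset of $\Z_{\geq0}^d$ has finitely many minimal elements for the coordinatewise order. Applying it to the lists of corner numbers in each congruence class modulo $N$, we obtain a finite set $B\subset\Lambda$ with $\Lambda=N\Lambda+B$.

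The element $[C_\kk^{T_N}]$ is equal to $C_{N\kk}$ plus terms of lower degree. If $\mm=N\kk+\bb$ with $\kk\in\Lambda$ and $\bb\in B$, Lemma~\ref{lem:LeadingTerm} consequently gives
$$
C_\mm\in A^{-p}\,[C_\kk^{T_N}]\,C_\bb+\FF_{|\mm|-1}
$$
for some $p$. By induction on the degree, the $C_\bb$ with $\bb\in B$ generate $\SSS(S_\lambda)$ over $\ZZ(S_\lambda)$. Finally, the inclusion $S_\lambda\subset S$ induces a surjective algebra homomorphism $\SSS(S_\lambda)\to\SSS(S)$, which sends $\ZZ(S_\lambda)$ into $\ZZ(S)$.
\end{proof}

\section{The once-punctured torus}

Let $\TT=(\R^2-\Z^2)/\Z^2$, triangulated by the edges $e_1$, $e_2$, $e_3$ of respective directions $(1,0)$, $(0,1)$, $(1,1)$. Let $x$, $y$, $z$, $w$ be the straight simple closed curves of directions $(1,0)$, $(0,1)$, $(1,1)$, $(1,-1)$. In normal coordinates,
$$
x=C_{(0,1,1)},\qquad y=C_{(1,0,1)},\qquad z=C_{(1,1,0)},\qquad w=C_{(1,1,2)}.
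$$
The elements of $\Lambda$ are the vectors $(b+c,\,c+a,\,a+b)$ with $a$, $b$, $c\in\Z_{\geq0}$.

\subsection{Central elements}

Smoothing the only crossing of $x\cup y$ gives $xy=qw+q^{-1}z$ and $yx=q^{-1}w+qz$, where $q$ is one of $A$, $A^{-1}$. Since $z$ has degree 2 and $w$ has degree 4, we have $xy=qw=q^2yx$ in $\Gr$. The map $(s,t)\mapsto(-t,s-t)$ preserves the orientation and the triangulation of $\TT$, and permutes $x$, $y$, $z$ cyclically. Hence
\begin{equation}
\label{eq:Commute}
xy=q^2yx,\qquad yz=q^2zy,\qquad zx=q^2xz\qquad\text{in }\Gr.
\end{equation}

\begin{lem}
\label{lem:CentralLeading}
Let $u\neq0$ be central in $\SSS(\TT)$, and let $C_{(b+c,\,c+a,\,a+b)}$ have maximal degree among the multicurves occurring in $u$. Then $a\equiv b\equiv c\pmod N$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:LeadingTerm}, the class of $C_{(b+c,\,c+a,\,a+b)}$ in $\Gr$ is a non-zero multiple of the monomial $M=x^ay^bz^c$. In particular, these monomials form a basis of $\Gr$. By \eqref{eq:Commute},
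$$
xM=q^{2(b-c)}Mx,\qquad yM=q^{2(c-a)}My.
$$
The top degree part of $u$ is central in $\Gr$. Right multiplication by $x$, or by $y$, sends distinct monomials to non-zero multiples of distinct monomials. Therefore $q^{2(b-c)}=q^{2(c-a)}=1$ for each $M$ occurring in this top degree part. The result follows, as $q^2$ has order $N$.
\end{proof}

Let $W\subset\SSS(\TT)$ be spanned by the $C_\kk$ for which $k_1$ and $k_2$ are both odd and at most $N$. The next lemma is the key to the article.

\begin{lem}
\label{lem:Plane}
If $u\in W$ is central in $\SSS(\TT)$, then
$$u=\alpha\,T_N(z)+\beta\,T_N(w),$$
where $\alpha$ and $\beta$ are the coefficients of the multicurves $z^N$ and $w^N$ in $u$.
\end{lem}

\begin{proof}
The elements $T_N(z)$ and $T_N(w)$ are central by Lemma~\ref{lem:Central}, and belong to $W$ because $T_N$ is odd. So $u'=u-\alpha T_N(z)-\beta T_N(w)$ is a central element of $W$, in which neither $z^N$ nor $w^N$ occurs.

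Suppose that $u'\neq0$, and let $C_{(b+c,\,c+a,\,a+b)}$ be a term of maximal degree in $u'$. As $b+c$ is odd and at most $N$, the integers $b$ and $c$ are distinct and lie in $[0,N]$. They are congruent modulo $N$ by Lemma~\ref{lem:CentralLeading}, so that $\{b,c\}=\{0,N\}$. Likewise $\{a,c\}=\{0,N\}$. Thus $(a,b,c)$ is $(0,0,N)$ or $(N,N,0)$, and our multicurve is $C_{(N,N,0)}=z^N$ or $C_{(N,N,2N)}=w^N$. This is a contradiction.
\end{proof}

\subsection{Two identities}

\begin{prop}
\label{prop:Torus}
The following hold in $\SSS(\TT)$.
\begin{enumerate}
\item $T_N(x)T_N(y)+T_N(z)+T_N(w)=0$.
\item If $\widehat z$ is obtained from $z$ by adding a full twist to its framing, in either direction, then $[\widehat z^{\,T_N}]=T_N(z)$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The product $T_N(x)T_N(y)$ is central. It is a combination of terms $x^iy^j$ with $i$, $j$ odd and at most $N$, so it belongs to $W$ by $(*)$. By Lemma~\ref{lem:Plane}, it is equal to $\alpha T_N(z)+\beta T_N(w)$. Since $w^N$ has degree $4N$, the coefficient $\beta$ can be read in $\Gr$, where
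$$
x^Ny^N=q^{N(N-1)}(xy)^N=q^{N^2}w^N=-w^N.
$$
Hence $\beta=-1$. The quarter turn of $\TT$ exchanges $x$ with $y$ and $z$ with $w$. It fixes $T_N(x)T_N(y)$, whose factors commute, and therefore $\alpha=\beta$.

(2) Represent $\widehat z$ by the curve $z$ with a small curl, inside an annulus $U$ with core $z$. Then $[\widehat z^{\,T_N}]$ is central, belongs to $W$ by $(*)$, and is a polynomial in $z$ because it comes from $U$. By Lemma~\ref{lem:Plane} it is equal to $\alpha T_N(z)$, where $\alpha$ is the coefficient of $z^N$ in the union of $N$ parallel copies of $\widehat z$.

This union is the closure of the full twist braid on $N$ strands, with one curl added to each strand. The curls contribute $(-A^{\pm3})^N=1$. The braid has $N(N-1)$ crossings, all of the same sign. As in the proof of Lemma~\ref{lem:LeadingTerm}, only the state that follows the braid direction at each crossing can contribute to $z^N$, and its coefficient is $A^{\pm N(N-1)}=1$. Hence $\alpha=1$.
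\end{proof}

\section{Constructing representations for closed surfaces}

Represent the character $r\in\RR(S)$ by a homomorphism $r\colon\pi_1(S)\to\SL(\C)$. For a link $K\subset S\times[0,1]$ with components $c_i$, set
$$
t_r(K)=\prod_i\bigl(-\Tr\,r(c_i)\bigr).
$$
The trace of an element of $\SL(\C)$ is invariant under conjugation and inversion, so this needs no choice of base point or orientation.

\subsection{Threaded links and traces satisfy the same relations}

For $t_r$, the following statement is the classical observation underlying \cite{Bul}.

\begin{lem}
\label{lem:Relations}
Let $f$ be either of the functions $K\mapsto[K^{T_N}]\in\SSS(S)$ and $K\mapsto t_r(K)\in\C$. Then $f(K)$ is independent of the framing of $K$, and
$$
f(K\cup O)=-2f(K),\qquad f(K_1)+f(K_0)+f(K_\infty)=0
$$
for every trivial component $O$ and every Kauffman triple $(K_1,K_0,K_\infty)$.
\end{lem}

\begin{proof}
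The skein algebra $\C[z]$ of the annulus $U$ injects into $\SSS(\TT)$. The identity of Proposition~\ref{prop:Torus}(2) therefore holds in $U\times[0,1]$, and consequently in a tubular neighborhood of any component of $K$. This shows that $[K^{T_N}]$ is independent of the framing, and $t_r$ has this property by definition. From now on we ignore framings. The relation for $O$ follows from $T_N(-A^2-A^{-2})=-2=-\Tr\,\Id$.

The three tangles in a Kauffman triple can be drawn as the three pairs of opposite edges of a regular tetrahedron inscribed in the ball. Indeed, seen along the axis through the midpoints of any one pair, this pair is a crossing and the other two pairs are its smoothings. The three links thus play symmetric roles, and so they do in the relation to be proved. Outside of the ball, the four vertices are joined by two arcs, which pair them in the same way as exactly one of the three tangles. By symmetry we can assume that this is the tangle of $K_1$. In other words, the two strands of the crossing lie on distinct components $X$ and $Y$ of $K_1$.

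Take a disk lying under the crossing, and attach to it two thin bands that follow the rest of $X$ and of $Y$, twisted so that the resulting surface is orientable. The ends of the bands alternate around the disk, so this surface is a torus with one hole. Thickening it gives an orientation-preserving embedding of $\TT\times[0,1]$ in $S\times[0,1]$, disjoint from the other components of $K_1$. In it, $X\cup Y$ is the link $xy$ or $yx$, and its two smoothings are $z$ and $w$. The relation for $[K^{T_N}]$ is now Proposition~\ref{prop:Torus}(1). The relation for $t_r$ is the identity
$$
\Tr\,P\;\Tr\,Q-\Tr\,PQ-\Tr\,PQ^{-1}=0,
$$
applied to the images $P$, $Q\in\SL(\C)$ of the loops $X$, $Y$ based at the crossing.
\end{proof}

\begin{prop}
\label{prop:Character}
The elements $[C^{T_N}]$, as $C$ ranges over the isotopy classes of multicurves in $S$, form a basis of $\ZZ(S)$. There is a unital algebra homomorphism $\chi_r\colon\ZZ(S)\to\C$ such that $\chi_r\bigl([K^{T_N}]\bigr)=t_r(K)$ for every framed link $K$.
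\end{prop}

\begin{proof}
The element $[C^{T_N}]$ is the multicurve made of $N$ parallel copies of $C$, plus a combination of multicurves with fewer components. These leading multicurves are distinct for distinct $C$. The $[C^{T_N}]$ are therefore linearly independent, and we can define a linear form $\chi_r$ on their span by $\chi_r\bigl([C^{T_N}]\bigr)=t_r(C)$.

For a framed link $K$, choose a diagram and use Lemma~\ref{lem:Relations} to remove its crossings and then its trivial components. This provides integers $n_C$ such that
$$
[K^{T_N}]=\sum_Cn_C\,[C^{T_N}]\qquad\text{and}\qquad t_r(K)=\sum_Cn_C\,t_r(C).
$$
Hence the $[C^{T_N}]$ span $\ZZ(S)$, and $\chi_r\bigl([K^{T_N}]\bigr)=t_r(K)$. Both $[K^{T_N}]$ and $t_r(K)$ are multiplicative under stacking and equal to $1$ for the empty link, so $\chi_r$ is a unital algebra homomorphism.
\end{proof}

\subsection{Proof of the Realization Theorem~\ref{thm:Realization}}

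We first prove Theorem~\ref{thm:Quotient}. Let $\mathfrak m=\ker\chi_r$. By Lemma~\ref{lem:Central}, $\mathfrak m\,\SSS(S)$ is a two-sided ideal. By Proposition~\ref{prop:Character}, the algebra $\ZZ(S)$ is generated by the elements $T_N([K])$ associated to simple closed curves $K$, and $\chi_r$ sends $T_N([K])$ to $-\Tr\,r(K)$. The ideal $\mathfrak m$ is thus generated by the elements $T_N([K])+\Tr\,r(K)$, and
$$
\SSS_r(S)=\SSS(S)/\mathfrak m\,\SSS(S).
$$

Let $s_1$, \dots, $s_d$ be the generators of $\SSS(S)$ over $\ZZ(S)$ provided by Proposition~\ref{prop:Finite}. Their images span $\SSS_r(S)$ over $\ZZ(S)/\mathfrak m=\C$, so that $\dim\SSS_r(S)\leq d$.

Suppose that $\SSS_r(S)=0$. Then $s_i=\sum_jm_{ij}s_j$ for some $m_{ij}\in\mathfrak m$. By Cramer's rule, the determinant $D=\det(\delta_{ij}-m_{ij})\in\ZZ(S)$ annihilates each $s_j$, and therefore all of $\SSS(S)$. In particular $D=D\cdot1=0$, whereas $\chi_r(D)=1$. This contradiction proves Theorem~\ref{thm:Quotient}.

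Finally, let $E$ be a non-zero left ideal of $\SSS_r(S)$ of minimal dimension. The action of $\SSS(S)$ on $E$ is an irreducible finite-dimensional representation, in which $T_N([K])$ acts as $-\Tr\,r(K)$ for every simple closed curve $K$. This proves Theorem~\ref{thm:Realization}. \qed

\end{document}
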